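# Cercignani's inequality for the Landau–Fermi–Dirac equation up to saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Maxwell molecules and hard potentials, we prove that the Landau–Fermi–Dirac entropy production controls the relative entropy linearly, for every density with given mass, momentum and energy and every quantum parameter $\varepsilon$ below the saturation value $\varepsilon_{\rm sat}$. No distance from the Pauli bound is assumed, and the constant involves no norm of the density. The best constant is comparable to $(1-\varepsilon/\varepsilon_{\rm sat})^{1/2}$ on the whole range. This gives quantitative exponential convergence to equilibrium up to saturation.

## 1. Introduction

### 1.1 Setting

The homogeneous Landau–Fermi–Dirac equation in $\mathbb R^3$ is
$$\partial_tf=\nabla\cdot\int|v-w|^{\gamma+2}\,\Pi(v-w)\big[F(w)\nabla f(v)-F(v)\nabla f(w)\big]dw,\qquad F=f(1-\varepsilon f),\tag{1.1}$$
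where $\Pi(z)$ is the orthogonal projection onto $z^\perp$. The case $\varepsilon=0$ is the Landau equation. We use the standard normalization
$$\mathcal P_\varepsilon=\Big\{f\ge0:\ \varepsilon f\le1,\ \int f\,(1,v,|v|^2)\,dv=(1,0,3)\Big\},\qquad \mathcal A_\varepsilon=\mathcal P_\varepsilon\cap W^{1,1}_{\rm loc}.$$
The set $\mathcal P_\varepsilon$ is nonempty exactly when $\varepsilon\le\varepsilon_{\rm sat}=\frac{4\pi}{3}5^{3/2}$. At $\varepsilon_{\rm sat}$ it contains only the saturated state $\varepsilon^{-1}\mathbf 1_{B_{\sqrt5}}$. Throughout,
$$0\le\varepsilon<\varepsilon_{\rm sat},\qquad \Delta=1-\varepsilon/\varepsilon_{\rm sat}.$$

Let $\Phi(s)=\int_0^s\log\frac{x}{1-\varepsilon x}\,dx$ and $\mathcal H(f)=\int\Phi(f)$. A *Fermi–Dirac distribution* with centre $v_0$ and inverse temperature $b>0$ is a function $N$ with $\Phi'(N)=\text{const}-b|v-v_0|^2/2$. Exactly one of these, denoted $M$, lies in $\mathcal P_\varepsilon$ [13]. The relative entropy is
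$$H(f|N)=\int\phi(f|N)\,dv,\qquad \phi(s|y)=\Phi(s)-\Phi(y)-\Phi'(y)(s-y)\ge0 .$$
For $f\in\mathcal P_\varepsilon$ we have $H(f|M)=\mathcal H(f)-\mathcal H(M)$.

For $f\in\mathcal A_\varepsilon$, put $Y=\nabla f/F$ on $\{F>0\}$ and $Y=0$ elsewhere. Since $\nabla f=0$ a.e. on each level set of $f$, we have $\nabla f=FY$ a.e. The entropy production is
$$\mathscr D(f)=\frac12\iint|v-w|^\gamma|q(v,w)|^2F(v)F(w)\,dv\,dw,\qquad q(v,w)=(v-w)\times\big(Y(v)-Y(w)\big).$$

### 1.2 Previous results

Alonso, Bagland, Desvillettes and Lods [1, Theorem 1.4] proved for $\gamma\ge0$ that, if $1-\varepsilon f\ge\kappa_0>0$, then
$$\mathscr D(f)\ge2\lambda(f)\Big[b_\varepsilon-\frac{12\varepsilon^2}{\kappa_0^4}\max\big(\|f\|_\infty^2,\|M\|_\infty^2\big)\Big]H(f|M).\tag{1.2}$$
Here $2b_\varepsilon$ is the inverse temperature of $M$. The factor $\lambda(f)$ depends on $\kappa_0$ and on moments, a singular integral and non-concentration quantities of $f$. They deduced exponential convergence for $\varepsilon$ below a threshold, as obtained earlier by spectral methods in [2]. They state as an open problem to obtain explicit rates up to $\varepsilon_{\rm sat}$.

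Borsoni [6] later transferred classical entropy inequalities to the fermionic setting. This avoids the bracket in (1.2), but it still requires $1-\varepsilon f\ge\kappa_0$, with constants that depend on $f$ and vanish as $\kappa_0\to0$. His convergence theorem for (1.1) again assumes $\varepsilon$ small.

Recently Alonso and Lods [3] obtained quantitative convergence for arbitrarily cold data for a simpler model, the Fermi–Dirac–Fokker–Planck equation. They use its $L^1$ contraction property and a De Giorgi iteration to produce a gap $\kappa_0$ after a waiting time.

For $\varepsilon=0$, the linear inequality for Maxwell molecules is due to Desvillettes and Villani [11]. The versions for hard potentials in [1, 9] involve additional norms of $f$.

### 1.3 Results

**Theorem 1.** *For each $\gamma\ge0$ there is $c_\gamma>0$, depending only on $\gamma$, such that for all $\varepsilon\in[0,\varepsilon_{\rm sat})$ and all $f\in\mathcal A_\varepsilon$,*
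$$\mathscr D(f)\ \ge\ c_\gamma\,\sqrt{1-\varepsilon/\varepsilon_{\rm sat}}\ \,H(f|M).$$

In particular, $f$ may equal $1/\varepsilon$ on a set of positive measure. To my knowledge, a constant independent of $f$ is new even for the classical Landau equation with hard potentials.

Both the dependence on $\varepsilon$ and the range of $\gamma$ are optimal.

**Theorem 2.** *Let $\Lambda_\gamma(\varepsilon)$ be the largest constant such that $\mathscr D(f)\ge\Lambda_\gamma(\varepsilon)H(f|M)$ on $\mathcal A_\varepsilon$.*

*(a) If $\gamma\ge0$, then $c_\gamma\sqrt\Delta\le\Lambda_\gamma(\varepsilon)\le C_\gamma\sqrt\Delta$.*

*(b) If $-3\le\gamma<0$, then $\Lambda_\gamma(\varepsilon)=0$.*

**Corollary 3.** *Let $\gamma\ge0$ and $\varepsilon\in[0,\varepsilon_{\rm sat})$. Let $f\in C^1((0,\infty);\mathcal S(\mathbb R^3))$ solve (1.1), with $f(t)\in\mathcal P_\varepsilon$ and $\mathcal H(f(t))\le\mathcal H(f(0))$ for $t\ge0$. Then*
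$$\tfrac12\|f(t)-M\|_1^2\le H(f(t)|M)\le e^{-c_\gamma\sqrt\Delta\,t}H(f(0)|M)\qquad(t\ge0).$$
*Moreover $H(f(t)|M)\le C_\gamma\sqrt\Delta\,e^{-c_\gamma\sqrt\Delta\,t}$ for $t\ge1$, whatever the initial datum.*

For $0<\gamma\le1$, such solutions are provided by [2, Theorem 1.3 and §2.2], building on [4]. They exist for every $0<\varepsilon\le1/\|f(0)\|_\infty$, provided the normalized datum has a finite moment of order $\max(2+\frac{3\gamma}2,4-\gamma)$ and is not a multiple of an indicator function. These are the data considered in [1]. All our constants are effective, although we do not compute them, so Corollary 3 answers the question raised there.

### 1.4 Method and conventions

The proof of Theorem 1 has three parts.

1. The entropy production alone prevents concentration (§3).
2. If it is small, it controls a Fisher information with mobility $F$, relative to a centre and a temperature adapted to $f$ (§4).
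3. This Fisher information, which includes an angular term, controls the entropy (§5). The radial average of $f$ solves an ODE in which Pauli blocking weakens the damping, and the angular term compensates for this loss.

Recovering $Y$ from $q$, and deriving ellipticity from mass lying away from lines, are ideas from [8, 10, 11]. Comparing entropies through $f/(1-\varepsilon f)$ is an idea from [6].

In §§2–6 we fix $\gamma\ge0$. Unless stated otherwise, positive constants $c,C$ depend only on $\gamma$.

We write $\langle\cdot\rangle$ for the average on $\mathbb S^2$. We use the Sobolev–Poincaré inequality for $u\in W^{1,1}(\mathbb S^2)$, and the logarithmic Sobolev inequality [14] for $\sqrt u\in H^1(\mathbb S^2)$:
$$\big\langle(u-\langle u\rangle)^2\big\rangle\le C\langle|\nabla_\omega u|\rangle^2,\tag{1.3}$$
$$\langle u\log u\rangle-\langle u\rangle\log\langle u\rangle\le\tfrac14\big\langle|\nabla_\omega u|^2/u\big\rangle.\tag{1.4}$$
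In polar coordinates $v=x+r\omega$ we have $|\nabla_\omega f|=|(v-x)\times\nabla f|$.

## 2. Preliminaries

Let $n=\max(1,\lceil\gamma/2\rceil)$ and $\theta(r)=\big(r^2/(1+r^2)\big)^n$. This function is increasing and satisfies $\theta(r)\le r^\gamma$. Hence
$$D:=\frac12\iint\theta(|v-w|)\,|q(v,w)|^2F(v)F(w)\,dv\,dw\le\mathscr D(f).$$
We prove Theorem 1 with $D$ in place of $\mathscr D(f)$. We may assume $D<\infty$.

**Lemma 2.1.** *Let $w_1,w_2,w_3\in B_L$ satisfy $|(w_2-w_1)\times(w_3-w_1)|\ge\alpha>0$. Then for all $v,\xi\in\mathbb R^3$,*
$$|\xi|^2+|v\times\xi|^2\le C_{L,\alpha}\sum_i\theta(|v-w_i|)\,|(v-w_i)\times\xi|^2 .$$

*Proof.* Let $|\xi|=1$ and $d=\max_i|(v-w_i)\times\xi|$. The sum is at least $\theta(d)d^2$. The components of $w_2-w_1$ and $w_3-w_1$ orthogonal to $\xi$ have length at most $2d$, so $\alpha\le8Ld$. Also $|v\times\xi|\le d+L$. ∎

**Lemma 2.2.** *The integrals $J=\int F|Y|^2$ and $\int(1+|v|)|\nabla f|$ are finite. Moreover, with $K=C(1+D)\ge1$,*
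$$\iint\theta(|v-w|)\,|(v-w)\times Y(v)|^2F(v)F(w)\,dv\,dw\le K.\tag{2.1}$$

*Proof.* The set $\{F>0\}$ has positive measure, since $f$ is not constant. By Fubini's theorem there are three non-collinear points $w_i$ with $\int\theta(|v-w_i|)|q(v,w_i)|^2F(v)\,dv<\infty$. Lemma 2.1 and the energy bound give $J<\infty$. The second integral is then finite by Cauchy–Schwarz.

Let $\theta_L(r)=\theta(r)\chi(r/L)$, where $\chi$ is a smooth cutoff, and let $A^L(z)=\theta_L(|z|)(|z|^2\mathrm{Id}-z\otimes z)$. Expand the square in $D$, with $\theta_L$ in place of $\theta$. This bounds the corresponding left side of (2.1) by
$$D+\iint A^L(v-w)\nabla f(v)\cdot\nabla f(w)=D+2\iint(3\theta_L+r\theta_L')(|v-w|)f(v)f(w)\le D+C .$$
Let $L\to\infty$ and use Fatou's lemma. ∎

Fix $R=201$. For a line $\ell$, let $T_\delta(\ell)$ be its open $\delta$-neighbourhood, and define
$$\kappa(\delta)=\min_\ell\int_{B_R\setminus T_\delta(\ell)}F\ \le1.\tag{2.2}$$
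The minimum exists by continuity. For a unit vector $\xi$, the quantity $|(v-w)\times\xi|$ is the distance from $w$ to the line $v+\mathbb R\xi$. Therefore (2.1) implies
$$\theta(\delta)\,\delta^2\kappa(\delta)\,J\le K.\tag{2.3}$$

## 3. Entropy production prevents concentration

**Proposition 3.1.** *Every $f\in\mathcal A_\varepsilon$ satisfies $\|f\|_3\le C(1+D)^C$.*

*Proof.* Let $\eta>0$ be a small constant, fixed in the course of the proof. The constants $C$ below do not depend on $\eta$. The letter $P$ denotes quantities of the form $C_\eta K^C$, which may change from line to line. Put $\delta=\eta K^{-1/2}$ and $\kappa=\kappa(\delta)$.

By (2.3), $\kappa J\le P$. If $\kappa\ge\eta$, then Sobolev's inequality gives $\|f\|_3\le C\|\nabla\sqrt f\|_2^2\le CJ\le P$. If $\varepsilon\ge1/P$, then $\|f\|_3\le\varepsilon^{-2/3}\le P$. It therefore suffices to derive a contradiction from
$$\kappa<\eta,\qquad\varepsilon<1/P,$$
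with $P$ sufficiently large.

**Step 1: $f$ concentrates near a line.** Let $\ell$ attain the minimum in (2.2), and write $T_\delta=T_\delta(\ell)$. Then $\int_{B_R\setminus T_\delta}|\nabla f|\le\sqrt{\kappa J}\le P$. A cutoff with gradient at most $C/\delta$ and the embedding $W^{1,1}\subset L^{3/2}$ give $\int_{B_4\setminus T_{2\delta}}f^{3/2}\le P$. Since $f\le2F+\sqrt{2\varepsilon}f^{3/2}$, we obtain
$$\int_{B_4\setminus T_{2\delta}}f\le3\eta.\tag{3.1}$$

By Chebyshev's inequality $\int_{B_3}f\ge2/3$, so $B_3\cap T_{2\delta}$ has mass at least $1/2$. This set is covered by 50 balls of radius $1/8$ centred on $\ell$. Hence there is $p\in\ell$ with
$$\int_{B(p,1/8)\cap T_{2\delta}}f\ge\frac1{100},\qquad\mathcal C:=B(p,1/4)\subset B_4 .$$
Put $\mathcal E=\{w:|w-p|\ge1/2\}$ and $E=\int_{\mathcal E}F|w-p|^2dw$.

**Step 2: $E$ is small.** Fix $w\in\mathcal E$, and let $L=|p-w|$ and $u=(p-w)/L$. Choose a unit vector $e$ orthogonal to $u$ and to the direction of $\ell$. Put $s=e\cdot(v-p)$, so that $|s|\le\operatorname{dist}(v,\ell)$. The vector field
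$$\Omega(v)=L^{-1}(u\times e)\times(v-w)=e+L^{-1}(u\times e)\times(v-p)$$
is divergence free. On $\mathcal C$ it satisfies
$$\Omega\cdot e\ge\tfrac12,\qquad\Omega\cdot(v-p)=s,\qquad|\Omega\cdot\nabla f|\le L^{-1}|(v-w)\times\nabla f|.$$

Let $0\le\chi\le1$ be radial about $p$, equal to 1 on $B(p,1/8)$ and to 0 outside $\mathcal C$, with $|\nabla\chi|\le8$. Then $|\Omega\cdot\nabla\chi|\le64|s|$. Let $\psi$ be Lipschitz and nondecreasing, with $\psi'=1$ on $(-2\delta,2\delta)$ and $|\psi|\le1$ on $[-\frac14,\frac14]$. By (3.1), for small $\eta$,
$$-\int\chi\,\psi(s)\,\Omega\cdot\nabla f=\int f\big(\chi\psi'(s)\,\Omega\cdot e+\psi(s)\,\Omega\cdot\nabla\chi\big)\ge\frac1{200}-64(2\delta+3\eta)\ge\frac1{400}.$$
Cauchy–Schwarz then gives
$$|w-p|^2\le C\int_{\mathcal C}F\psi(s)^2dv\ \int_{\mathcal C}F\,|(v-w)\times Y(v)|^2dv.\tag{3.2}$$

In particular $\int_{\mathcal C}F>0$. Let $x_0$ be the barycentre of $F\mathbf 1_{\mathcal C}$, and let $V=\int_{\mathcal C}F|v-x_0|^2>0$. We make two choices of $\psi$.

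- If $\psi$ is the truncation of $s$ at $\pm2\delta$, the first integral in (3.2) is at most $4\delta^2$.
- If $\psi(s)=s-e\cdot(x_0-p)$, it is at most $V$.

Integrate (3.2) against $F(w)\mathbf 1_{\mathcal E}(w)$ and use (2.1), noting that $\operatorname{dist}(\mathcal C,\mathcal E)\ge1/4$. This yields
$$E\le CK\delta^2=C\eta^2,\qquad E\le CKV.\tag{3.3}$$

**Step 3: regularity in the exterior.** Let $\nu$ be a unit eigenvector for the largest eigenvalue of the matrix $\int_{\mathcal C}F\,(w-x_0)^{\otimes2}dw$. Since $\int_{\mathcal C}F\ge V$, for all $v,\xi$ we have
$$\int_{\mathcal C}F(w)|(v-w)\times\xi|^2dw\ge V|(v-x_0)\times\xi|^2+\frac V3|\nu\times\xi|^2 .$$
Thus (2.1) gives $\int_{\mathcal E}F\big(|(v-x_0)\times Y|^2+|\nu\times Y|^2\big)\le CK/V$.

Write $v=x_0+r\omega$. Then $\{r\ge1\}\subset\mathcal E$ and $\int_{r\ge1}Fr^2dv\le4E$. By Cauchy–Schwarz and (3.3),
$$\int_{r\ge1}r\big(|\nabla_\omega f|+|\nu\times\nabla f|\big)\,dv\le C\sqrt{EK/V}\le CK.\tag{3.4}$$

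**Step 4: the exterior carries too little energy.** Put $f_\sharp=(f-\frac1{4\varepsilon})_+$, with $f_\sharp=0$ if $\varepsilon=0$. Then $f\le2F+2f_\sharp$.

Let $e\perp\nu$ be a unit vector. Integrate $\partial_ef$ along the half-lines parallel to $e$ that leave $B(x_0,r)$. For a.e. $r\ge1$, (3.4) gives
$$r^2\int_{\mathbb S^2}f(x_0+r\omega)\,|\omega\cdot e|\,d\omega\le\int_{|v-x_0|>r}|\partial_ef|\le\frac{CK}r .$$
Summing over an orthonormal basis of $\nu^\perp$ gives $\langle f\,|\nu\times\omega|\rangle\le CKr^{-3}$.

Let $\Sigma_r=\{\omega:f_\sharp(x_0+r\omega)>0\}$. The set $\{|\nu\times\omega|\le\tau\}$ has area at most $C\tau^2$, so $\int_{\Sigma_r}|\nu\times\omega|\,d\omega\ge c|\Sigma_r|^{3/2}$. Consequently
$$|\Sigma_r|^{1/2}\le C(\varepsilon K)^{1/3}/r .$$
In particular, $f_\sharp$ vanishes on at least half of the sphere. By (1.3), $\langle f_\sharp^2\rangle^{1/2}\le C\langle|\nabla_\omega f|\rangle$, and hence
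$$\langle f_\sharp\rangle\le C(\varepsilon K)^{1/3}r^{-1}\langle|\nabla_\omega f|\rangle .$$
Since $\int fr^2dv\ge3$, we conclude from (3.3) and (3.4) that
$$2\le\int_{r\ge1}fr^2dv\le8E+2\int_{r\ge1}f_\sharp r^2dv\le C\eta^2+C\varepsilon^{1/3}K^{4/3}.$$
This is impossible when $\eta$ is a small constant and $\varepsilon<1/P$ with $P$ large. ∎

## 4. From entropy production to Fisher information

For $b\in\mathbb R$ and $v_0\in\mathbb R^3$, define
$$\mathcal I(b,v_0)=\int F\Big(|Y+b(v-v_0)|^2+|(v-v_0)\times Y|^2\Big)dv .$$

**Proposition 4.1.** *There are constants $d_0,b_0>0$ such that, if $f\in\mathcal A_\varepsilon$ and $D\le d_0$, then $\mathcal I(b,v_0)\le C\,b\,D$ for some $b\ge b_0$ and some $v_0$.*

*Proof.* We take $d_0\le1$ and decrease it as needed.

**Step 1: the gradient does not concentrate near a line.** By Proposition 3.1 and Hölder's inequality, there is a constant $\delta\in(0,1)$ such that $\int_{B_3\cap T_\delta(\ell)}f\le1/6$ for all lines $\ell$. Let $\kappa=\kappa(\delta)$, let $\ell$ attain this minimum, and put $A=B_R\setminus T_\delta(\ell)$. Then $\int_{A\cap B_3}f\ge1/2$.

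A line meeting $B_3$ cuts $B_R$ in a chord $S$ of length greater than 400. For a.e. such line parallel to $\ell$,
$$\int_{S\cap B_3}f\le6\sup_Sf\le\frac6{400}\int_Sf+6\int_S|\nabla f| .$$
Integrating over the lines outside the tube gives
$$\int_A|\nabla f|\ge\frac1{13}.\tag{4.1}$$
In particular $\kappa>0$. No quantitative lower bound on $\kappa$ will be needed.

**Step 2: choice of three points.** Let $m=\int_{B_R}F\ge\kappa$. Draw $w_1,w_2,w_3$ successively, with densities proportional to $F$ on the respective sets
$$B_R,\qquad B_R\setminus B(w_1,\delta),\qquad B_R\setminus T_\delta(\text{line through }w_1,w_2).$$
The conditional densities of $w_2$ and $w_3$ are at most $F/\kappa$. The points are at mutual distance at least $\delta$. With $e_j=w_j-w_1$, we have $|e_2\times e_3|\ge\delta^2$.

Each of the following bounds holds in expectation. By Markov's inequality we can fix a triple for which they all hold, with a larger $C$:
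$$\sum_i\int\theta(|v-w_i|)\,|q(v,w_i)|^2F(v)\,dv\le\frac{CD}\kappa,\tag{4.2}$$
$$|q(w_1,w_2)|^2+|q(w_1,w_3)|^2\le\frac{CD}{m\kappa},\qquad|q(w_2,w_3)|^2\le\frac{CD}{\kappa^2},\tag{4.3}$$
$$\int_{B_R}F|v-w_1|^2\le C\min_x\int_{B_R}F|v-x|^2.\tag{4.4}$$

For $j=2,3$ write $Y(w_j)-Y(w_1)=-b_je_j+x_j$ with $x_j\perp e_j$. Then $|x_j|=|q(w_1,w_j)|/|e_j|$, and
$$q(w_2,w_3)=(b_3-b_2)\,e_2\times e_3+(e_2-e_3)\times(x_2-x_3).$$
So $|x_2|+|x_3|+|b_3-b_2|\le C\sqrt D/\kappa$. Define
$$b=b_2,\qquad U(v)=b(v-w_1)-Y(w_1)=:bv-a,\qquad Z=Y+U .$$
Then $Z(w_1)=0$ and $|Z(w_i)|\le C\sqrt D/\kappa$.

Replacing $Y$ by $Z$ does not change $q$. Hence
$$(v-w_i)\times Z(v)=q(v,w_i)-q(w_1,w_i)+(v-w_1)\times Z(w_i).$$
Lemma 2.1, (4.2) and (4.3) now give
$$|Z|^2+|v\times Z|^2\le\mathcal R(v)+CD\Big(\frac{|v-w_1|^2}{\kappa^2}+\frac1{m\kappa}\Big),\qquad\mathcal R\ge0,\quad\int F\mathcal R\le\frac{CD}\kappa.\tag{4.5}$$
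In particular $|Z|^2\le\mathcal R+CD/\kappa^2$ on $B_R$. Since $\int_AF=\kappa$, (4.1) yields
$$\tfrac1{13}\le\int_AF(|U|+|Z|)\le\kappa(|a|+R|b|)+C\sqrt D .$$
For small $d_0$, therefore,
$$|a|+|b|\ge c/\kappa.\tag{4.6}$$

**Step 3: $|a|<200|b|$.** Suppose not. Then $|a|\ge c/\kappa$, and $|U|\ge|a|/2$ on $B_{13}$. For small $d_0$ it follows that
$$U\cdot\nabla f=F\,U\cdot(Z-U)\le\tfrac12F(|Z|^2-|U|^2)\le\tfrac12F\mathcal R\qquad\text{on }B_{13}.$$
Let $\hat a=a/|a|$ and $\varphi(v)=(8-|v-5\hat a|)_+$, which vanishes outside $B_{13}$. We have $\hat a\cdot\nabla\varphi\ge4/5$ on $B_3$ and $|\nabla\varphi|\le1$. Thus $\int f\,\hat a\cdot\nabla\varphi\ge\frac23\cdot\frac45-\frac13=\frac15$. Also $|3\varphi+v\cdot\nabla\varphi|\le37$. Integration by parts gives
$$\frac3{200}|a|\le\frac{|a|}5-37|b|\le\int\varphi\,U\cdot\nabla f\le\frac{CD}\kappa\le CD|a| .$$
This is impossible for small $d_0$.

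**Step 4: absorption.** Set $v_0=a/b\in B_{200}$, so that $U=b(v-v_0)$. By (4.6), $|b|\ge c/\kappa\ge c=:b_0$. Let $W=\int F|v-v_0|^2<\infty$. Outside $B_R$ we have $|v-v_0|\ge1$. Together with (4.4), this gives
$$\int F|v-w_1|^2\le CW,\qquad\int F\le m+W .$$
Integrate (4.5) against $F$, and use $(v-v_0)\times Y=(v-v_0)\times Z$. We obtain
$$\mathcal I(b,v_0)\le CD\Big(\frac1\kappa+\frac W{\kappa^2}\Big)\le C'D\,(|b|+b^2W).\tag{4.7}$$

On the other hand, an integration by parts, justified by Lemma 2.2, gives
$$\mathcal I(b,v_0)\ge\int F|Z|^2=J-6b+b^2W.$$
If $C'd_0\le1/2$, we deduce $b^2W\le12b+|b|$. Hence $b>0$ and $b^2W\le13b$. Inserting this in (4.7) finishes the proof. ∎

## 5. A logarithmic Sobolev inequality with Pauli blocking

We first record some pointwise bounds. Let $k(s,y)=s\log(s/y)-s+y$. Then
$$\phi(s|y)=k(s,y)+\varepsilon^{-1}k(1-\varepsilon s,1-\varepsilon y),\tag{5.1}$$
where the last term is absent if $\varepsilon=0$. We have
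$$k(s,y)\le\frac{(s-y)^2}y,\qquad k(s,y)\le C(\sqrt s-\sqrt y)^2\big(1+\log_+(s/y)\big).\tag{5.2}$$
The first bound follows from $\log x\le x-1$. For the second, take $y=1$ by homogeneity and compare the two sides as $s\to0,1,\infty$.

The substitution $\tau=x/(1-\varepsilon x)$ in $\phi(s|y)=\int_y^s(\Phi'(x)-\Phi'(y))\,dx$ has $dx/d\tau\le1$. This gives the first inequality below. The second follows from it by the symmetry $\phi(s|y)=\phi(\varepsilon^{-1}-s\,|\,\varepsilon^{-1}-y)$:
$$\phi(s|y)\le k\Big(\frac s{1-\varepsilon s},\frac y{1-\varepsilon y}\Big),\qquad\phi(s|y)\le\frac1\varepsilon\,k\Big(\frac{1-\varepsilon s}{\varepsilon s},\frac{1-\varepsilon y}{\varepsilon y}\Big).\tag{5.3}$$

**Proposition 5.1.** *For each $b_0>0$ there are $\eta_0,C>0$ with the following property. If $f\in\mathcal A_\varepsilon$, $b\ge b_0$ and $\mathcal I(b,v_0)\le\eta_0b$, then some Fermi–Dirac distribution $N$ with centre $v_0$ and inverse temperature $b$ satisfies*
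$$H(f|N)\le C\,\mathcal I(b,v_0).$$

*Proof.* In this proof constants depend only on $b_0$, and $\eta_0\le1$. Write $v=v_0+r\omega$.

**Step 1: reduction to an ODE.** Put
$$g(r)=\langle f\rangle,\qquad G=g(1-\varepsilon g),\qquad i(r)=\big\langle F\,|(v-v_0)\times Y|^2\big\rangle .$$
Apply (1.4) to $f$ and to $1-\varepsilon f$ on a.e. sphere. For any Fermi–Dirac distribution $N$ centred at $v_0$, this gives
$$\langle\phi(f|N)\rangle=\langle\Phi(f)\rangle-\Phi(g)+\phi(g|N)\le\tfrac14i+\phi(g|N).\tag{5.4}$$

We have $\langle F\rangle=G-\varepsilon\langle(f-g)^2\rangle$. Define $\rho(r)\in[0,1]$ by $\langle F\rangle=\rho G$, with $\rho=1$ where $G=0$. By (1.3), Cauchy–Schwarz and $\varepsilon\le\varepsilon_{\rm sat}$,
$$(1-\rho)G\le C\langle|\nabla_\omega f|\rangle^2\le C_1\rho\,G\,i .$$

The function $g$ is locally absolutely continuous on $(0,\infty)$, with $g'=\langle F\,\omega\cdot Y\rangle$. Define $j\ge0$ by $j^2=\langle F|Y+b(v-v_0)|^2\rangle+C_1i$. Then, for a.e. $r$,
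$$|g'+br\rho G|\le\sqrt{\rho G}\,j,\qquad1-\rho\le\sqrt{1-\rho}\le\sqrt\rho\,j.\tag{5.5}$$
Moreover $I:=\int_0^\infty j^2r^2dr\le C\mathcal I(b,v_0)\le C\eta_0b$. By (5.4), it suffices to find $N$ with
$$\int_0^\infty\phi(g|N)\,r^2dr\le CI.\tag{5.6}$$

By (5.5), $|g'|\le brg+\sqrt g\,j$, so $\sqrt g$ is also locally absolutely continuous. Also $g'\le j^2/(4br)$, whence
$$g(r)\le g(s)+\frac I{4bs^3}\qquad(0<s<r).\tag{5.7}$$
Averaging over $s\in(r/2,r)$ and using the mass constraint gives
$$g(r)\le Cr^{-3}.\tag{5.8}$$

Let $r_0$ be the smallest $r\ge1$ such that $\varepsilon g\le1/2$ on $[r,\infty)$. By (5.8), $r_0\le C$. Put
$$t=\tfrac b2|r^2-r_0^2|,\qquad\lambda=16+t .$$
The second inequality in (5.5) has the following consequence, which compensates for the loss of damping where $\rho$ is small:
$$\lambda\le\lambda\rho+\lambda\sqrt\rho\,j\le\tfrac18\lambda^2\rho+4j^2.\tag{5.9}$$

**Step 2: the region $r\ge r_0$.** Let
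$$z=\sqrt{g/(1-\varepsilon g)},\qquad z_0=z(r_0),\qquad\zeta=z-z_0e^{-t/2}.$$
Here $r^2\le C\lambda$ and $\lambda\le Cbr^2$. By (5.8), $z_0\le C$ and $r^2\zeta^2\le C$. Also $\zeta(r_0)=0$.

From (5.5) we get $|2z'+br\rho z|\le2\sqrt\rho\,j$. Since
$$2\zeta'+br\rho\zeta=(2z'+br\rho z)+br(1-\rho)z_0e^{-t/2},$$
it follows that $|2\zeta'+br\rho\zeta|\le C\sqrt\rho\,j\,(1+bre^{-t/2})$. Multiplying by $|\zeta|$ and using Young's inequality,
$$(\zeta^2)'+\tfrac12br\rho\,\zeta^2\le Cj^2\Big(\frac1{br}+bre^{-t}\Big).\tag{5.10}$$

Multiply (5.10) by $\varpi=\lambda^2/(br)$, which satisfies $\varpi'\le2\lambda$. Using (5.9),
$$(\varpi\zeta^2)'+\tfrac12\lambda^2\rho\,\zeta^2\le2\lambda\zeta^2+Cj^2r^2\le\tfrac14\lambda^2\rho\,\zeta^2+Cj^2r^2 .$$
Integration gives $\int_{r_0}^\infty\lambda^2\rho\,\zeta^2dr\le CI$. By (5.5) again,
$$\lambda r^2\le\lambda r^2\rho+\lambda\sqrt\rho\,r^2j\le C\lambda^2\rho+r^4j^2.$$
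Since $r^2\zeta^2\le C$, we conclude that
$$\int_{r_0}^\infty\lambda\,\zeta^2r^2dr\le CI.\tag{5.11}$$

We claim that $z_0\ge c$.

- If $r_0>1$, then $\varepsilon g(r_0)=1/2$, so $z_0^2=1/\varepsilon\ge1/\varepsilon_{\rm sat}$. In this case $z_0\le C$ also gives $\varepsilon\ge c$.
- If $r_0=1$, then $t\ge br^2/4$ for $r\ge\sqrt2$. The energy constraint, $g\le z^2$ and (5.11) give
$$1\le4\pi\int_{\sqrt2}^\infty g\,r^4dr\le CI/b+Cz_0^2b^{-5/2}.$$
For small $\eta_0$ this implies $z_0^2\ge cb^{5/2}$. In this case, therefore, $z_0\ge c$ and $b\le C$.

Define $N$ by $N/(1-\varepsilon N)=z_0^2e^{-b(r^2-r_0^2)/2}$. By (5.2), (5.3) and $z\le C$, we have $\phi(g|N)\le C\lambda\zeta^2$ for $r\ge r_0$. So (5.11) bounds this part of (5.6).

**Step 3: the region $r<r_0$ when $r_0=1$.** Since $b\le C$ and $c\le z_0\le C$, we have $c\le N\le C$ and $1-\varepsilon N\ge c$ on $(0,1)$. The function $p(x)=x-\varepsilon x^3$ is 2-Lipschitz on $\{x\ge0:\varepsilon x^2\le1\}$, and
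$$\big|2(\sqrt g)'+br\rho\,p(\sqrt g)\big|\le j,\qquad2(\sqrt N)'+br\,p(\sqrt N)=0 .$$
Using $1-\rho\le j$, we see that $\xi=\sqrt g-\sqrt N$ satisfies $|\xi'|\le C(|\xi|+j)$ and $\xi(1)=0$. Gronwall's lemma gives
$$|\xi(r)|\le C\int_r^1j\le C\sqrt{I/r}.$$
By (5.1), (5.2) and (5.8), $\phi(g|N)\le C\xi^2(1+|\log r|)$. Hence $\int_0^1\phi(g|N)r^2dr\le CI$.

**Step 4: the region $r<r_0$ when $r_0>1$.** Here $\varepsilon\ge c$, $\lambda\le Cb$, and $\varepsilon N=1/(1+e^{-t})$. Let
$$r_1=\inf\{r\in(0,r_0]:\ \varepsilon g\ge1/4\text{ on }[r,r_0]\}.$$
If $r_1>0$, then $\varepsilon g(r_1)=1/4$, and (5.7) gives $r_1^3\le\varepsilon I/b$. By convexity,
$$\phi(g|N)\le\max\big(\phi(0|N),\phi(\varepsilon^{-1}|N)\big)=\varepsilon^{-1}\log(1+e^t)\le Cb .$$
Thus $\int_0^{r_1}\phi(g|N)r^2dr\le CI$.

On $(r_1,r_0]$ we repeat Step 2 for the holes. Redefine
$$z=\sqrt{(1-\varepsilon g)/(\varepsilon g)}\le\sqrt3,\qquad\zeta=z-e^{-t/2},$$
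so that $\zeta(r_0)=0$. By (5.5), $|-2z'+br\rho z|\le4\sqrt{\varepsilon\rho}\,j$. Since now $t'=-br$, the computation leading to (5.10) gives
$$-(\zeta^2)'+\tfrac12br\rho\,\zeta^2\le Cj^2\Big(\frac1{br}+bre^{-t}\Big).$$
Multiply by $\varpi=\lambda^2r^3/b$, for which $\varpi'=-2\lambda r^4+3\lambda^2r^2/b$:
$$-(\varpi\zeta^2)'+\Big(\tfrac12\lambda^2\rho\,r^4-2\lambda r^4+\frac{3\lambda^2r^2}b\Big)\zeta^2\le Cj^2r^2 .$$
By (5.9), $\frac12\lambda^2\rho\ge4\lambda-16j^2$. Also $2r^2+3\lambda/b\ge r^2+2t/b=r_0^2\ge1$. As $\zeta$ and $r$ are bounded,
$$-(\varpi\zeta^2)'+\lambda\zeta^2r^2\le Cj^2r^2 .$$
Integrating over $(r,r_0)$ and letting $r\downarrow r_1$ gives $\int_{r_1}^{r_0}\lambda\zeta^2r^2dr\le CI$. Finally, (5.2) and the second inequality in (5.3) give $\phi(g|N)\le C\lambda\zeta^2$ on this interval. This proves (5.6). ∎

## 6. Proof of Theorem 1

It remains to control the parameter $b$, which we do by comparing free energies. Let $\Gamma$ be the uniform probability density on $B_\varrho$, where $\varrho=\max\big(1,(3\varepsilon/4\pi)^{1/3}\big)$. Then $\varepsilon\Gamma\le1$.

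**Lemma 6.1.** *We have $3-\int\Gamma|v|^2\ge2\Delta$. Every $f\in\mathcal P_\varepsilon$ satisfies*
$$\mathcal H(\Gamma)-\mathcal H(f)\le C\sqrt\Delta,\qquad\int F\le C\sqrt\Delta.\tag{6.1}$$
*Every $f\in\mathcal A_\varepsilon$ satisfies*
$$H(f|M)\le C\sqrt\Delta\,\log(2+D),\tag{6.2}$$
*and the logarithm may be omitted if $\varepsilon\ge4\pi/3$.*

*Proof.* Suppose first that $\varepsilon<4\pi/3$. Then $\Delta\ge c$ and $3-\int\Gamma|v|^2=12/5$. Since $s\log s-s\le\Phi(s)\le s\log s$, we have $\mathcal H(\Gamma)\le0$, and $\mathcal H\ge-C$ on $\mathcal P_\varepsilon$. This gives (6.1). By Jensen's inequality $\mathcal H(f)\le\frac12\log\int f^3$, so (6.2) follows from Proposition 3.1.

Now suppose that $\varepsilon\ge4\pi/3$. Then $\varepsilon\Gamma=\mathbf 1_{B_\varrho}$ and
$$3-\int\Gamma|v|^2=3\big(1-(1-\Delta)^{2/3}\big)\in[2\Delta,3\Delta].$$
With $\sigma(x)=-x\log x-(1-x)\log(1-x)\ge x(1-x)$, we have
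$$\mathcal H(\Gamma)-\mathcal H(f)=\varepsilon^{-1}\int\sigma(\varepsilon f)\ge\int F\ge0 .$$
For all real $\mu$,
$$\sigma(x)\le\mu x+\log(1+e^{-\mu})\le\mu\,(x-\mathbf 1_{\mu<0})+e^{-|\mu|}.$$
Take $\mu=(|v|^2-\varrho^2)/\sqrt\Delta$ and integrate. Since $1\le\varrho\le\sqrt5$,
$$\mathcal H(\Gamma)-\mathcal H(f)\le3\sqrt\Delta+\varepsilon^{-1}\int e^{-|\mu|}dv\le C\sqrt\Delta .$$
This proves (6.1). Applying it to $M$ gives $H(f|M)\le\mathcal H(\Gamma)-\mathcal H(M)\le C\sqrt\Delta$. ∎

*Proof of Theorem 1.* Let $d_1>0$ be a small constant. If $D\ge d_1\Delta$, then (6.2) gives
$$\sqrt\Delta\,H(f|M)\le C\Delta(1+D)\le C(1+d_1^{-1})D .$$

Suppose instead that $D<d_1\Delta$. For small $d_1$, Propositions 4.1 and 5.1 both apply. They give a Fermi–Dirac distribution $N$, with centre $v_0$ and inverse temperature $b$, such that
$$H(f|N)\le C_2\,b\,D,$$
where $C_2$ does not depend on $d_1$.

For densities $u$ of mass one, $H(u|N)$ equals $\mathcal H(u)+\frac b2\int u|v-v_0|^2$ plus a constant depending only on $N$. Comparing $f$ with $\Gamma(\cdot-v_0)$ and using Lemma 6.1,
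$$C_2d_1b\Delta\ge H(f|N)-H\big(\Gamma(\cdot-v_0)\,|\,N\big)\ge b\Delta-C\sqrt\Delta .$$
If $C_2d_1\le1/2$, this gives $b\le C/\sqrt\Delta$. Comparing $f$ with $M$, which has the same mass, momentum and energy,
$$H(f|M)=H(f|N)-H(M|N)\le C_2bD\le CD/\sqrt\Delta .$$
Since $D\le\mathscr D(f)$, the theorem follows. ∎

## 7. Proof of Theorem 2

**(a)** Only the upper bound remains. Let $\beta$ be the inverse temperature of $M$, and let $F_M=M(1-\varepsilon M)$. Since $\nabla M=-\beta vF_M$,
$$\beta\int F_M|v|^{s+2}=(s+3)\int M|v|^s\qquad(s\ge0).\tag{7.1}$$
The density $M$ is log-concave. By Borell's lemma [5], each moment of a log-concave probability density is bounded in terms of its second moment. Thus $\int M|v|^s\le C_s$, uniformly in $\varepsilon$.

Let $u=v_1v_2\,\chi(|v|/L)$, where $\chi$ is a smooth cutoff equal to 1 on $[0,1]$. By (7.1) with $s=2$ and $s=4$, for a large absolute constant $L$,
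$$\int F_Mu^2\ge\frac1{15}\int_{B_L}F_M|v|^4\ge\frac1{2\beta}.$$

By symmetry, $f_\tau=M+\tau F_Mu$ belongs to $\mathcal A_\varepsilon$ for small $\tau$. Also $\Phi'(f_\tau)=\Phi'(M)+\tau u+O(\tau^2)$ in $C^1$. For sufficiently small $\tau$, we therefore have $|q(v,w)|\le C|\tau||v-w|$. By (6.1) and (7.1),
$$\mathscr D(f_\tau)\le C\tau^2\int F_M\int F_M|v|^{2+\gamma}\le\frac{C\tau^2\sqrt\Delta}\beta.$$
On the other hand,
$$H(f_\tau|M)=\frac{\tau^2}2\int F_Mu^2+o(\tau^2)\ge\frac{\tau^2}{8\beta}.$$
Hence $\Lambda_\gamma(\varepsilon)\le C_\gamma\sqrt\Delta$.

**(b)** We store a fixed part of the energy in a distant tail, in the spirit of Bobylev and Cercignani [7].

Choose $s>1$ with $s^3\varepsilon<\varepsilon_{\rm sat}$. Let $\widetilde M$ be the equilibrium for the parameter $s^3\varepsilon$, and let $N(v)=s^3\widetilde M(sv)$. Then $N$ is a centred Fermi–Dirac distribution for the parameter $\varepsilon$, with mass 1 and second moment less than 3. Denote its inverse temperature by $b$. For large $L$ and $\tau\in[0,1]$, put
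$$y_1=\frac{\alpha N}{1-\varepsilon N},\qquad y_2=\tau L^{-5}e^{-|v|^2/(2L^2)},\qquad y=y_1+y_2,\qquad f=\frac y{1+\varepsilon y}.$$

The mass of $f$ is continuous and strictly increasing in $\alpha$, and $y_2$ changes it by $O(L^{-2})$. So a unique $\alpha=\alpha(\tau,L)$ gives mass 1. It is continuous in $\tau$, and it tends to 1 uniformly in $\tau$ as $L\to\infty$.

The second moment of $f$ is less than 3 at $\tau=0$. It exceeds 3 at $\tau=1$, because $f\ge y_2/2$. Choose $\tau$ so that it equals 3, and call the result $f_L\in\mathcal A_\varepsilon$. Then $f_L\to N$ pointwise, and Fatou's lemma gives
$$\liminf_{L\to\infty}H(f_L|M)\ge H(N|M)>0 .$$

On the other hand, $F\le y$ and $Y+bv=(b-L^{-2})\,v\,y_2/y$. Using $|v\times w|\le|v-w||w|$,
$$\mathscr D(f_L)\le2b^2\iint|v-w|^{2+\gamma}|w|^2\,y_2(v)\,\big(y_1(w)+y_2(w)\big)\,dv\,dw=O\big(L^{\max(\gamma,-2)}\big).$$
This tends to zero, so $\Lambda_\gamma(\varepsilon)=0$. ∎

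## 8. Proof of Corollary 3

We first check the entropy identity, allowing $f$ to take the values $0$ and $1/\varepsilon$. Write (1.1) as $\partial_tf=\nabla\cdot(\Sigma\nabla f-BF)$, where $\Sigma=A*F$, $B=A*\nabla f$ and $A(z)=|z|^{\gamma+2}\Pi(z)$. For $0<\tau\le1$ let
$$\Phi_\tau(s)=\int_0^s\log\frac{x+\tau}{1+\tau-\varepsilon x}\,dx .$$
Then
$$\frac d{dt}\int\Phi_\tau(f)=-\int\Phi_\tau''(f)\,\Sigma\nabla f\cdot\nabla f+\int\Phi_\tau''(f)\,F\,B\cdot\nabla f .$$
Integrate over $[t_1,t_2]\subset(0,\infty)$ and let $\tau\downarrow0$. We have $\Phi_\tau''(f)\uparrow1/F$ and $|\Phi_\tau(s)|\le Cs(1+|\log s|)$, and $\nabla f=0$ where $F=0$. Monotone convergence applies to the first term on the right, and dominated convergence to the others. The result is
$$H(f(t_2)|M)+\int_{t_1}^{t_2}\mathscr D(f(t))\,dt=H(f(t_1)|M).$$

Write $h(t)=H(f(t)|M)$. Theorem 1 gives $h(t_2)\le e^{-c_\gamma\sqrt\Delta(t_2-t_1)}h(t_1)$. Use $h(t_1)\le h(0)$ and let $t_1\downarrow0$. The $L^1$ bound follows from $\phi\ge k$ and the Csiszár–Kullback–Pinsker inequality [12].

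For the last assertion it suffices to show $h(1)\le C\sqrt\Delta$. If $\varepsilon\ge4\pi/3$, this is Lemma 6.1. Otherwise $\Delta\ge c$, and (6.2) gives $h'\le2-e^{h/C}$. Thus $(e^{-h/C})'\ge1/(2C)$ as long as $e^{h/C}\ge4$. Since $h$ is nonincreasing, $h(1)\le C\log\max(4,2C)$. ∎
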